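\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Variational approximations using multiple Gaussian ansatz in nonlinear Schr\"odinger lattices: sharp convergence rate and a uniform remedy for false instability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how well $N$ Gaussians describe the on-site soliton of the discrete nonlinear Schr\"odinger (DNLS) equation with coupling $c$. The least error $E_N(c)$ satisfies $\log(1/E_N)\sim\pi^2N/\log\min(N^2,c)$ when $N$ and $c$ are large, and its supremum over all couplings is $\exp[-(\pi^2/2+o(1))N/\log N]$. The variational method attains this rate. With free widths, any interval on which the least-action approximation falsely violates the Vakhitov--Kolokolov criterion shrinks at least as fast. With suitable fixed widths, the false instability disappears once $N$ exceeds a threshold. That threshold depends on the coupling only through the Vakhitov--Kolokolov slope of the exact soliton.
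\end{abstract}

\section{Introduction}

The discrete nonlinear Schr\"odinger (DNLS) equation is the basic model of waveguide arrays and of condensates in deep optical lattices \cite{Kev}. Its solitons are not known in closed form. They are often described by a variational approximation (VA), in which the Lagrangian is restricted to a finite-dimensional ansatz. The usual ansatz is an exponential \cite{MW,Cuevas}, which Chong, Pelinovsky and Schneider \cite{CPS} justified for small coupling. Accelerated perturbation series have recently been found to be accurate up to couplings of order one \cite{TKHK}.

Rusin, Kusdiantara and Susanto \cite{RKS} asked for an ansatz that serves at every coupling. They found that a single Gaussian makes the on-site soliton unstable on an interval of couplings. This false instability differs from those analysed in \cite{KL}, and it shows up as a negative slope in the Vakhitov--Kolokolov (VK) criterion \cite{VK}. Their computations with two and three Gaussians removed the instability and improved the profile. Rapid convergence has also been observed numerically in continuous models \cite{Rau,Ilg}. These works give no convergence proof, no rate, and no guarantee that the instability stays away when more Gaussians are added.

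Rates for Gaussian sums are known for functions with singularities, where they are root-exponential \cite{Braess}. Darrow \cite{Darrow} has recently found the sharp constants for piecewise analytic functions and for algebraic tails. The lattice soliton is not covered by these results. It is defined only implicitly, the error is measured only at the integers, and the estimates must survive the continuum limit.

In this work we prove three results: 1) a sharp asymptotic law for the error of $N$ Gaussians, including the worst case over all couplings; 2) for the ansatz of \cite{RKS}, a bound of the same order on the length of any interval of false negative slope; 3) for fixed widths, the absence of false instability, uniformly in the coupling and with no loss in the rate. An instability is false only if the exact soliton is stable, so 2) and 3) are stated in terms of the exact VK slope.

Section \ref{sec2} sets up the VA and lists the properties of the soliton that we need. Section \ref{sec3} gives the rate of convergence, Section \ref{sec4} treats the false instability, and Section \ref{sec5} concludes. Three lemmas are proved in the appendices.

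\section{Approximation based on multiple Gaussian ansatz}\label{sec2}

The equation is
\begin{equation}\label{dnls}
i\dot u_n=c\Delta u_n-\omega u_n+|u_n|^2u_n,\qquad n\in\mathbb Z,
\end{equation}
with $\Delta u_n=u_{n+1}-2u_n+u_{n-1}$ and $c,\omega>0$. By scaling only $c/\omega$ matters, and we take $\omega=1$ unless $\omega$ is displayed. Define $\kappa>0$ by $4c\sinh^2(\kappa/2)=1$, so that $c\sim\kappa^{-2}$ for large $c$. Put $h=\min(\kappa,1)$ and
\[
H=1-c\Delta,\quad \ip fg=h\sum_nf_n\bar g_n,\quad \|f\|^2=\ip{Hf}f,\quad \|f\|_4^4=h\sum_n|f_n|^4 .
\]
The letter $C$ denotes positive constants independent of $c$ and $N$. We have $\|f\|_\infty+\|f\|_4\le C\|f\|$. For $\kappa\le1$, the samples of a function $F$ satisfy $\|F(\kappa\,\cdot)\|\le C\|F\|_{H^1(\mathbb R)}$.

The ansatz of \cite{RKS} is
\begin{equation}\label{ansatz}
u_n=\sum_{j=1}^NA_j\exp\Big[-a_j(n-n_0)^2+i\beta_j(n-n_0)+\tfrac i2\gamma_j(n-n_0)^2\Big],
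\end{equation}
where we have absorbed the phases into $A_j\in\mathbb C$. We refer to the $a_j>0$ as widths. The real parameters $x=(x_k)$ obey
\[
M\dot x=-\nabla_xS,\qquad M_{kl}=\operatorname{Re}\ip{i\partial_lu}{\partial_ku},\qquad S=\tfrac12\|u\|^2-\tfrac14\|u\|_4^4 .
\]

\subsection{Time independent solution and stability}

An equilibrium is a critical point of the action $S$. It is \emph{stable} if
\begin{equation}\label{evp}
\lambda Mx^{(1)}=-S''x^{(1)}
\end{equation}
has nonzero solutions only for $\operatorname{Re}\lambda=0$. On-site equilibria are sought in
\[
\mathcal G_N=\Big\{\sum_{j=1}^NA_je^{-a_jn^2}:\ A_j\in\mathbb R,\ a_j>0\Big\}.
\]
Every nonzero equilibrium is \emph{normalised}, by which we mean $\|u\|^2=\|u\|_4^4$. Its action is then $J(u)^2/4$, where $J(u)=\|u\|^2/\|u\|_4^2$.

\subsection{The exact soliton}

The on-site soliton $v$ is the normalised minimiser of $J$ on $\ell^2$. It solves $Hv=v^3$. Its linearisation, power and VK slope are
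\[
\cL_+=H-3v^2,\qquad \cL_-=H-v^2,\qquad P=\sum_nv_n^2,\qquad \sigma(c)=\frac\omega P\frac{dP}{d\omega}.
\]
The VK condition for stability is $\sigma>0$. We write $\hat v(p)=\sum_nv_ne^{-ipn}$.

\begin{lemma}\label{lem1}
The soliton is unique up to shifts and phase. It can be taken positive and even, with $\hat v>0$, and it depends smoothly on $c$. Moreover:
\begin{itemize}
\item[(a)] $C^{-1}\le\ip vv\le\|v\|^2\le C$ and $v_n\le Ce^{-h|n|/2}$. If $u$ is real, even and normalised and $J(u)/J(v)\to1$, then $\min_\pm\|u\pm v\|\to0$, uniformly in $c$.
\item[(b)] If $\ip f{v^3}=0$, then $\ip{\cL_-f}f\ge\frac23\|f\|^2$. If $f$ is also even, then $\ip{\cL_+f}f\ge\|f\|^2/C$. Furthermore, $1+2c-3v_1^2\ge1/C$.
\item[(c)] The slope $\sigma$ is continuous and bounded. It tends to $1$ as $c\to0$ and to $1/2$ as $c\to\infty$.
\item[(d)] For all small $\kappa$ and an absolute constant $\tau>0$,
\begin{equation}\label{fourier}
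\int_{-\pi}^\pi e^{\tau|p|/\kappa}\,\hat v(p)\,dp\le C,
\end{equation}
and
\begin{equation}\label{series}
v_n=\sum_{k\ge0}(-1)^kb_ke^{-(2k+1)\kappa|n|}\qquad(\kappa|n|\ge1),
\end{equation}
where $b_0=2\sqrt2+O(\kappa)$ and $0<b_k\le Ce^{C\kappa k}$.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{appA}.

\section{Rate of convergence}\label{sec3}

Let
\[
E_N(c)=\inf_{u\in\mathcal G_N}\frac{\|u-v\|}{\|v\|},\qquad \varepsilon_N=\sup_{c>0}E_N(c).
\]

\begin{theorem}\label{thm1}
As $\min(N,c)\to\infty$,
\begin{equation}\label{law}
E_N(c)=\exp\Big[-\frac{(\pi^2+o(1))\,N}{\log\min(N^2,c)}\Big].
\end{equation}
As $N\to\infty$,
\begin{equation}\label{uniform}
\varepsilon_N=\exp\Big[-\Big(\frac{\pi^2}2+o(1)\Big)\frac N{\log N}\Big].
\end{equation}
\end{theorem}

Convergence is therefore geometric at a fixed large coupling, and it slows by a logarithm when $N<\sqrt c$. The lower bound allows amplitudes of any size and sign.

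\subsection{The soliton as a superposition of Gaussians}

Let $\kappa$ be small and write $X=\kappa n$. Insert the identity
\[
e^{-\lambda|X|}=\frac\lambda{2\sqrt\pi}\int_0^\infty\alpha^{-3/2}e^{-\lambda^2/(4\alpha)}e^{-\alpha X^2}d\alpha
\]
into \eqref{series}. For $|X|\ge1$ this gives
\begin{equation}\label{mix}
v_n=F(X):=\int_0^\infty e^{-\alpha X^2}\rho(\alpha)\,d\alpha,\qquad \int_0^\infty e^{-\alpha}|\rho(\alpha)|\,d\alpha\le C,
\end{equation}
where
\[
\rho(\alpha)=\frac{e^{-1/(4\alpha)}}{2\sqrt\pi\,\alpha^{3/2}}\,\Theta(1/\alpha),\qquad \Theta(z)=\sum_{k\ge0}(-1)^k(2k+1)b_ke^{-k(k+1)z}.
\]
We do not know that $\rho$ is positive. The next lemma takes the place of positivity.

\begin{lemma}\label{lem2}
For $\operatorname{Re}z\ge\kappa^2$ we have $|\Theta(z)|\le C(1+1/\operatorname{Re}z)$. For $1\le T\le1/\kappa$, the function $\rho$ has at most $CT\log(2T)$ zeros in $(0,T]$, and
\[
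\int_0^T\log^-|\Theta(1/\alpha)|\,\frac{d\alpha}\alpha\le CT\log(2T),
\]
where $\log^-=\max(0,-\log)$.
\end{lemma}

An \emph{exponential sum of order $m$} is a real combination of functions $s^ke^{-\alpha_js}$, with $\alpha_j>0$, $0\le k<m_j$ and $\sum m_j\le m$. For $s=X^2$, divided differences show that it is a limit in $H^1(\mathbb R)$ of sums of $m$ Gaussians.

\begin{lemma}\label{lem3}
Let $\mu$ be a real measure with continuous density on $[a,b]\subset(0,\infty)$ and total variation $|\mu|$. Put $\theta=\exp[-\pi^2m/\log(4b/a)]$. In $L^2(0,\infty)$, the function $\int e^{-\alpha s}d\mu(\alpha)$ lies
\begin{itemize}
\item[(i)] within $C\theta^{1/2}|\mu|/\sqrt a$ of an exponential sum of order $m$;
\item[(ii)] within $C\theta|\mu|/\sqrt a$ of one of order $m+k$, if the density changes sign $k$ times.
\end{itemize}
\end{lemma}

Both lemmas are proved in Appendix \ref{appB}. The constant $\pi^2$ in the lower bound comes from
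\begin{equation}\label{green}
\int_0^\infty\log\Big|\frac{\alpha+a}{\alpha-a}\Big|\frac{d\alpha}\alpha=\frac{\pi^2}2\qquad(a>0).
\end{equation}

For a target accuracy $e^{-L}$ we set
\[
R=\min(L,1/\kappa),\quad \Lambda=\log R,\quad \alpha_+=R^2/L,\quad Y=L/R,\quad T=R/\Lambda^2 .
\]
Then $1/L\le\alpha_+\le R$, $Y=\max(1,\kappa L)$ and $\alpha_+Y^2=L$. In the next two subsections, $o(\cdot)$ refers to $R\to\infty$. For this $T$, both quantities bounded by $CT\log(2T)$ in Lemma \ref{lem2} are $o(L)$.

We split $v_n=f(X)+r_n$, where $f(X)=\int_0^{\alpha_+}e^{-\alpha X^2}\rho\,d\alpha$. By Lemma \ref{lem2} and \eqref{mix},
\begin{equation}\label{tail}
\int_0^{\alpha_+}|\rho|\,d\alpha\le L^C,\qquad |F(X)-f(X)|\le Ce^{-\alpha_+(X^2-1)}\quad(|X|\ge1).
\end{equation}

\subsection{Upper bound}\label{upper}

We show that $(2/\pi^2+o(1))L\Lambda$ Gaussians approximate $v$ within $L^Ce^{-L}$.

\emph{Step 1: the broad part $f$.} The range $\alpha<1/(4L)$ contributes at most $L^Ce^{-L}$ in $H^1(\mathbb R)$, and we drop it. On the remaining range we apply Lemma \ref{lem3} to the measure $\alpha\rho(\alpha)d\alpha$, translated to the left by $1/(8L)$.

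On $[1/(4L),\alpha_+/\Lambda^2]$ we use (ii), with $m=\lceil L\log(32R^2)/\pi^2\rceil$ and $k=o(L)$. On $[\alpha_+/\Lambda^2,\alpha_+]$ we use (i), with $m=\lceil2L\log(8\Lambda^2)/\pi^2\rceil$. The total order is $(2/\pi^2+o(1))L\Lambda$.

This approximates the derivative with respect to $s=X^2$. Integrating from $s=\infty$ gives an exponential sum of the same order whose error $w(s)$ satisfies
\[
\|e^{s/(8L)}w'\|_{L^2(0,\infty)}\le L^Ce^{-L},\qquad |w(s)|\le L^Ce^{-L}e^{-s/(8L)} .
\]
Since $\|w(X^2)\|_{H^1}^2=\int_0^\infty(s^{-1/2}w^2+4s^{1/2}w'^2)\,ds$, we obtain a sum $\tilde f$ of $(2/\pi^2+o(1))L\Lambda$ Gaussians with
\begin{equation}\label{ftilde}
\|f-\tilde f\|_{H^1(\mathbb R)}\le L^Ce^{-L}.
\end{equation}

\emph{Step 2: the remainder $r$.} This costs only $O(L)$ Gaussians, because it is localised in both position and frequency. Put $y=\sqrt{\alpha_+}X$. By \eqref{tail},
\[
|r_n|\le L^C\min(1,e^{L-y^2}).
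\]
Fourier inversion for $v$ and $f$ gives $r_n=\int e^{i\xi y}d\nu(\xi)$, where $\nu$ is a real even measure of total variation at most $L^C$.

For a large absolute constant $K$, the variation of $\nu$ on $|\xi|>K\sqrt L$ is at most $e^{-4L}$. Indeed, the contribution of $f$ is at most $L^Ce^{-K^2L/4}$. For $v$, the region is $K\kappa R<|p|\le\pi$. It is empty if $R=1/\kappa$, and it has mass at most $Ce^{-\tau KL}$ by \eqref{fourier} if $R=L$.

Define
\[
r^\flat(y)=\int_{|\xi|\le K\sqrt L}e^{i\xi y}d\nu(\xi),\qquad \chi(y)=\frac1{\sqrt\pi}\int_{|t|\le6\sqrt L}e^{-(y-t)^2}dt .
\]
We have $1-\chi\le e^{-9L}$ for $|y|\le3\sqrt L$, and $|r_n|\le L^Ce^{-5L-y^2/3}$ for $|y|\ge3\sqrt L$. Writing $r-\chi r^\flat=(1-\chi)r+\chi(r-r^\flat)$, we get $\kappa\sum_n|r-\chi r^\flat|\le L^Ce^{-4L}$.

The function $e^{y^2}\chi r^\flat$ is real and even. It is a superposition, of total weight at most $L^C$, of exponentials $e^{\zeta y}$ with $\zeta=2t+i\xi$ and $|\zeta|\le\zeta_0=(12+K)\sqrt L$. Let $Q$ be its Taylor polynomial of degree less than $2m$. The remainder of $e^{\zeta y}$ is at most $4^{-m}e^{2|\zeta y|}$, so
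\[
|\chi r^\flat-e^{-y^2}Q|\le L^C4^{-m}e^{2\zeta_0^2-|y|^2/2}\qquad(|\operatorname{Im}y|\le1).
\]
Take $m=\lceil CL\rceil$ with $C$ large. Then $w=r-e^{-y^2}Q$ satisfies $\kappa\sum|w_n|\le L^Ce^{-4L}$.

We also have $\|Hw\|_\infty\le L^C$. This is because $Hv=v^3$, and because $f$, $\chi r^\flat$ and the Taylor remainder have $C^2$ norms at most $L^C$, the last by Cauchy's estimate. Hence $\|w\|^2=\ip{Hw}w\le L^Ce^{-4L}$. Finally, $e^{-y^2}Q$ is an exponential sum of order $m$ in $X^2$. This proves the upper bound.

\subsection{Lower bound}\label{lower}

Suppose that $u\in\mathcal G_N$, $N\le L\Lambda$ and $\|u-v\|_\infty\le Ce^{-L}$. We show that $N\ge(2/\pi^2-o(1))L\Lambda$. Write $u(X)=\sum_jA_je^{-\alpha_jX^2}$.

\emph{Step 1: from the lattice to a half-line.} We use the following inequality of Borwein and Erd\'elyi \cite[Theorem 1]{BE}. Let $g(t)=g_0+\sum_{j=1}^mg_je^{\lambda_jt}$ have real coefficients and exponents, and let $0<\vartheta\le1/2$. If $|g|\le1$ on $[-1,1]$ outside a set of measure $\vartheta$, then $|g(0)|\le e^{Cm\vartheta}$.

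The difference $w=u-\tilde f$ is a sum of $m\le CL\Lambda$ real exponentials in $s=X^2$. By \eqref{tail} and \eqref{ftilde}, $|w|<\eta:=L^Ce^{-L}$ at all lattice points $X\ge2Y$. Each of the equations $w=\pm\eta$ has at most $m$ solutions $s$. So $|w|<\eta$ throughout all but at most $2m$ of the lattice cells in that region.

For $X\ge\Lambda^3Y$, map the window $X^2/2\le s\le3X^2/2$ affinely onto $[-1,1]$. The exceptional cells have total measure at most $\vartheta=12m\kappa/X$. Since $Y\ge\kappa L$, we have $\vartheta=o(1)$ and $m\vartheta\le CL/\Lambda$. Thus $|w(X)|\le\eta e^{o(L)}$, and so
\begin{equation}\label{half}
|F(\sqrt s)-u(\sqrt s)|\le e^{-L+o(L)}\qquad\text{for all }s\ge s_1:=\Lambda^6Y^2 .
\end{equation}

\emph{Step 2: a test function.} We test \eqref{half} with a squared Blaschke product and apply Jensen's inequality. Darrow \cite[Theorem 3.1]{Darrow} uses this device for positive densities. We add a factor that corrects the sign of $\rho$.

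Let $\zeta_1,\dots,\zeta_k$ be the sign changes of $\rho$ in $(0,T]$, so that $k=o(L)$. Put
\[
\Phi(\alpha)=\frac{e^{-\alpha s_1}}{1+\alpha}\prod_{j=1}^N\Big(\frac{\alpha-\alpha_j}{\alpha+\alpha_j+2/L}\Big)^2\prod_{i=1}^k\frac{\alpha-\zeta_i}{\alpha+\zeta_i+2/L}.
\]
The products have modulus one on $\operatorname{Re}\alpha=-1/L$. By Plancherel's theorem and the Cauchy--Schwarz inequality, $\Phi(\alpha)=\int_{s_1}^\infty g(s)e^{-\alpha s}ds$ with $\|g\|_{L^1}\le C\sqrt L$. Since $\Phi(\alpha_j)=0$, integrating $F-u$ against $g$ gives
\[
\Big|\int_0^\infty\Phi\rho\,d\alpha\Big|\le e^{-L+o(L)}.
\]
The range $\alpha>T$ contributes at most $Ce^{-T(s_1-1)}$, which is negligible because $Ts_1\ge\Lambda^4L$. On $(0,T]$ the integrand has constant sign. Therefore
\begin{equation}\label{small}
\int_I|\Phi\rho|\,d\alpha\le e^{-L+o(L)},\qquad I=[\Lambda/L,\ \alpha_+/\Lambda^7].
\end{equation}

The measure $d\alpha/(\alpha+1/L)$ gives $I$ the mass $\ell=(2+o(1))\Lambda$. We average $\log[(\alpha+1/L)|\Phi\rho|]$ over $I$ with respect to this measure.
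\begin{itemize}
\item By \eqref{green}, the two products contribute at least $-\pi^2(N+k/2)/\ell$.
\item The factors $e^{-\alpha s_1}$ and $e^{-1/(4\alpha)}$ each contribute at least $-L/\Lambda$.
\item The factor $\Theta$ contributes at least $-o(L)$, by Lemma \ref{lem2}.
\item The remaining factors contribute $O(\log L)$.
\end{itemize}
By Jensen's inequality, the integral in \eqref{small} is at least $\exp[-\pi^2N/\ell-o(L)]$. Hence $N\ge(2/\pi^2-o(1))L\Lambda$.

\subsection{Proof of Theorem \ref{thm1}}

Fix $\epsilon\in(0,1/2)$ and take $L=(1\mp\epsilon)\pi^2N/[2\log\min(N,1/\kappa)]$. As $\min(N,1/\kappa)\to\infty$, we have $R\to\infty$ and $\Lambda\sim\log\min(N,1/\kappa)$. With the minus sign, Section \ref{upper} eventually gives $E_N\le L^Ce^{-L}$. With the plus sign, Section \ref{lower} eventually gives $E_N\ge e^{-L}$. This proves \eqref{law}.

For \eqref{uniform} we must also treat $\kappa\ge\kappa_0$, where $\kappa_0\in(0,1)$ is fixed. Choose distinct $z_1,\dots,z_N\in(0,1)$ and set $e^{-a_j}=tz_j$. The generalised Vandermonde system $\sum_jA_jz_j^{n^2}=t^{-n^2}v_n$, $0\le n<N$, has a solution $A_j=O(t^{-(N-1)^2})$. As $t\to0$, the corresponding Gaussian sum tends to the truncation of $v$ to $|n|<N$. Lemma \ref{lem1}(a) then gives $E_N\le C(\kappa_0)e^{-\kappa_0N/2}$.

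Together with \eqref{law}, this proves the upper bound in \eqref{uniform}. The choice $c=N^2$ gives the lower bound. \qed

\section{False instability and its remedy}\label{sec4}

\subsection{Free widths}

A \emph{least-action equilibrium} is a normalised minimiser $u$ of $J$, either over $\mathcal G_N$ or over the whole family \eqref{ansatz}. Let $P_N=\sum|u_n|^2$ be its power.

\begin{theorem}\label{thm2}
For all $N$ above an absolute constant and all couplings, every least-action equilibrium satisfies
\[
|P_N/P-1|\le CE_N .
\]
A minimiser over $\mathcal G_N$ also satisfies $E_N\|v\|\le\min_\pm\|u\pm v\|\le CE_N$.

Suppose further that $\sigma(c/\omega)\ge\delta>0$ for $\omega_1\le\omega\le\omega_2$, but that $P_N(\omega_2)\le P_N(\omega_1)$. Then
\[
\log(\omega_2/\omega_1)\le C\varepsilon_N/\delta .
\]
\end{theorem}

\begin{proof}
Since $v$ is a critical point of $J$, comparison with the best approximations in $\mathcal G_N$ gives
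\begin{equation}\label{near}
J(v)\le J(u)\le(1+CE_N^2)J(v).
\end{equation}
Let $J_t(f)=(\|f\|^2+t\ip ff)/\|f\|_4^2$ and $j(t)=\min J_t$. The minimiser is the soliton of frequency $1+t$. By Lemma \ref{lem1}, $j'(0)=\ip vv/J(v)$ and $|j''|\le C$ for $|t|\le1/2$. Therefore
\[
J(u)+t\frac{\ip uu}{J(u)}=J_t(u)\ge j(t)\ge J(v)+t\frac{\ip vv}{J(v)}-Ct^2 .
\]
Taking $t=\pm E_N/2$ gives the estimate for $P_N$. The last assertion follows, because $\log[P(\omega_2)/P(\omega_1)]\ge\delta\log(\omega_2/\omega_1)$.

If $u\in\mathcal G_N$, then \eqref{near} and Lemma \ref{lem1}(a) allow us to write $u=\pm b(v+f)$, with $b>0$, $f$ small and even, and $\ip f{v^3}=0$. Expansion gives
\[
J(u)/J(v)=1+\ip{\cL_+f}f/\|v\|^2+O(\|f\|^3),\qquad b=1+O(\|f\|^2).
\]
Lemma \ref{lem1}(b) now yields $\|f\|\le CE_N$.
\end{proof}

The proof uses only \eqref{near}. It therefore also covers near-minimisers, should the infimum not be attained.

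\subsection{Fixed widths}

We now freeze the widths, as in Heller's method \cite{Heller}, and use the subfamily
\begin{equation}\label{frozen}
u_n=e^{i\beta(n-n_0)}\sum_jA_je^{-a_j(n-n_0)^2}
\end{equation}
of \eqref{ansatz}. The dynamical parameters are $A_j\in\mathbb C$, $n_0$ and $\beta$.

\begin{theorem}\label{thm3}
There is an absolute constant $C_0$ with the following property. Let $V$ be the real span of any finite set of Gaussians $e^{-a_jn^2}$, let $\eta=\dist(v,V)$, and suppose that $\sigma(c)>C_0\eta$.
\begin{itemize}
\item[(i)] With $n_0=\beta=0$ held fixed, the ansatz \eqref{frozen} has a stable equilibrium $u\in V$ with $\|u-v\|\le C\eta$.
\item[(ii)] After at most three suitable widths are added, the same holds with $n_0$ and $\beta$ free.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The argument works for any finite-dimensional space $V$ of real even sequences. Since $\sigma$ is bounded, $\eta$ is small when $C_0$ is large.

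We have $\ip{\cL_+v}v=-2\|v\|^2$. So the form $\ip{\cL_+f}f$ is at most $-\|f\|^2$ on a line in $V$, and by Lemma \ref{lem1}(b) it is at least $\|f\|^2/C$ on a hyperplane of $V$. By the min--max principle, its restriction to $V$ has an inverse bounded independently of $V$ and $c$. The inverse function theorem gives a critical point $u$ of $S|_V$ with $\|u-v\|\le C\eta$. It is unique in a ball of fixed radius about $v$.

Let $\psi=\partial_\omega v=-\cL_+^{-1}v$. Then $\ip\psi v=\sigma\ip vv/2$. Since $\cL_+v=-2v^3$, we also have $\ip\psi{v^3}=\ip vv/2$. Write an even $f$ with $\ip fv=0$ as $f=t\psi+f_1$, where $\ip{f_1}{v^3}=0$. Then
\[
\ip{\cL_+f}f=\ip{\cL_+f_1}{f_1}+\tfrac12|t|^2\sigma\ip vv\ge\sigma\|f\|^2/C .
\]
Let $\cL_\pm^u$ be the operators with $u$ in place of $v$. For large $C_0$, it follows that $\ip{\cL_+^uf}f>0$ for every even $f\ne0$ with $\ip fu=0$.

Let $\Pi$ be the $\ell^2$ projection onto $V$. We have $\Pi\cL_-^uu=0$, and $\cL_-^u$ is positive on the complementary hyperplane $\ip f{v^3}=0$. So $\cL_-^u\ge0$ on $V$.

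For perturbations of the real and imaginary parts, \eqref{evp} reads
\[
\lambda g=\Pi\cL_+^uf,\qquad \lambda f=-\Pi\cL_-^ug .
\]
If $\lambda\ne0$, then $f\ne0$ and $\ip fu=0$. Hence $\lambda\ip gf>0$ and $\lambda\ip fg\le0$. Multiplying the two gives $\lambda^2\le0$.

(ii) Let $d_m$ be the indicator of the sites $|n|=m$. Apply (i) to $W=V\oplus\operatorname{span}(d_0,d_1)$. Call the solution $u_W$, and let $r$ be its coefficient of $d_1$.

We first arrange that $r\ne0$. The residual $\cR=Hu_W-u_W^3$ is nonzero. Otherwise $u_W=v$ by local uniqueness, which is impossible because $u_W$ has Gaussian decay while
\begin{equation}\label{ratio}
v_{n+1}\ge cv_n/(1+2c).
\end{equation}
Suppose that $r=0$, and add to $V$ the Gaussian $g=q^{n^2}$ with $q$ small. Put $\tilde g=q^{-4}(g-d_0-qd_1)=d_2+O(q^5)$, and write the new solution as $w+t\tilde g$ with $w\in W$. Here $t\ne0$, because $\ip\cR g$ is a nonzero power series in $q$. Subtracting the equations for the two solutions, tested on $W$, gives $w-u_W=O(t)$ uniformly in $q$. The new coefficient of $d_1$ is thus $O(t)-tq^{-3}\ne0$. So we may assume $r\ne0$.

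Now replace $d_0$ and $d_1$ by
\[
G_0(z)=e^{-2az^2},\qquad G_1(z)=e^a\big(e^{-az^2}-e^{-2az^2}\big),
\]
which uses the two widths $a$ and $2a$. Let $a\to\infty$ with $c$ and $V$ fixed. The samples of $G_m$ tend to $d_m$. Hence the solution $u_n=U(n)$ given by (i), where $U$ is the underlying Gaussian sum, tends to $u_W$, and its coefficient of $G_1$ tends to $r$.

Reflection in $n$ reverses $(n_0,\beta)$ and fixes the amplitudes. So $u$ is an equilibrium of \eqref{frozen}, and \eqref{evp} splits into the block treated in (i) and a block for $(n_0,\beta)$. As $M$ is antisymmetric, it is enough to show that $S''$ is positive definite on the second block. It is diagonal there, because $S$ is even in $\beta$.

Let $\cR$ now denote the residual of $u$. Orthogonality to $G_0$ and $G_1$ gives $\cR_0,\cR_{\pm1}=O(e^{-2a})$. At these three sites $U''=O(ae^a)$, and elsewhere $U''$ is bounded in $\ell^2$. Also $U'(\pm1)=\mp2ar(1+o(1))$, and elsewhere $U'$ is bounded in $\ell^2$. By Lemma \ref{lem1}(b),
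\[
\partial_{n_0}^2S=\ip{\cL_+^uU'}{U'}+\ip\cR{U''}=8ha^2r^2\big(1+2c-3u_1^2+o(1)\big)>0 .
\]

Finally, $\partial_\beta^2S=ch\sum u_nu_{n+1}$, and \eqref{ratio} gives $h\sum v_nv_{n+1}\ge\min(c,1)/C$. For small $c$, the relation $(1+2c-v_n^2)v_n=c(v_{n-1}+v_{n+1})$ shows that the part of $v$ on $|n|\ge2$ has norm $O(c^2)$. Thus $\|u_W-v\|\le C\min(\eta,c^2)$. It follows that $\partial_\beta^2S>0$ for every $c$, once $C_0$ and $a$ are large.
\end{proof}

Choosing $N-3$ widths by Theorem \ref{thm1}, we obtain the uniform remedy.

\begin{corollary}
For each $\delta>0$ there is an $N_0(\delta)$ such that the following holds for all $N\ge N_0$ and all $c$ with $\sigma(c)\ge\delta$. There is a choice of at most $N$ widths for which \eqref{frozen} has a stable on-site equilibrium with error at most $\exp[-(\pi^2/2+o(1))N/\log N]$, uniformly in $c$.
\end{corollary}

By Lemma \ref{lem1}(c), the hypothesis holds with $\delta=1/3$ for all small and all large $c$. Stability of the exact soliton at intermediate couplings is taken as known in \cite{RKS}, and we do not prove it here. If $\sigma>0$ there, then $\inf_c\sigma>0$, and a single $N_0$ serves for every coupling.

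The instability of \cite{RKS} is of VK type, so it belongs to the even perturbations covered by (i). The narrow Gaussians in (ii) only fix the sign of the pinning force. We make no claim about the accuracy of the translational frequency.

\section{Conclusions}\label{sec5}

We have proved that the multiple Gaussian VA converges to the on-site DNLS soliton uniformly in the coupling, and we have found the sharp leading term of the exponent. With free widths, a false negative VK slope of the least-action equilibrium can persist only over intervals of relative length $O(\varepsilon_N/\delta)$, where $\delta$ bounds the exact slope from below. With suitable fixed widths, no unstable eigenvalue remains once the approximation error is small compared with the exact slope.

Our constants are not explicit, so we have not shown that $N=2$ suffices, as the computations in \cite{RKS} suggest. Full spectral stability with all $5N+1$ parameters free also remains open, as does the inter-site case.

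\appendix

\section{Proof of Lemma \ref{lem1}}\label{appA}

\emph{Positivity.} A minimiser of $J$ exists by concentration--compactness \cite{Lions,Wein}. Comparison with its modulus shows that it is a constant phase times a strictly positive sequence $u$. It decays exponentially, so $\hat u$ is analytic.

We use Fourier rearrangement, as in \cite{LS}. Define $v$ by $\hat v=|\hat u|$. On the set $p_1+\dots+p_4=0$ (mod $2\pi$), put
\[
d\nu=(2\pi)^{-3}\,\hat v(p_1)\hat v(p_2)\hat v(p_3)\hat v(p_4)\,dp_1dp_2dp_3 .
\]
Then $\|v\|=\|u\|$ and $\sum u_n^4\le\int d\nu=\sum v_n^4$. So $v$ is an even minimiser, and it is positive because $v_0>0$. Its transform is analytic and nonnegative, and $Hv=v^3$ makes it strictly positive. Equality in the last inequality forces $\hat u/\hat v$ to be a character. Hence $u$ is a shift of $v$.

\emph{Odd perturbations.} For a real odd $f$, write $\hat f=i\theta\hat v$ with $\theta$ real and odd, and put $\theta_i=\theta(p_i)$. The equation and the symmetry of $\nu$ give
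\[
\sum_nf_n(\cL_+f)_n=\int(\theta_1^2+3\theta_1\theta_2)\,d\nu=\frac14\int(\theta_1+\theta_2+\theta_3+\theta_4)^2d\nu .
\]
If this vanishes, then $\sum\theta_i=0$ almost everywhere, and integration in $p_2,p_3$ gives $\theta=0$. So $\cL_+>0$ on odd sequences.

\emph{Uniqueness.} Let $v\ne\tilde v$ be two normalised minimisers with positive transforms. Their difference lies in the kernel of $H-(v^2+v\tilde v+\tilde v^2)$. This operator dominates $(\cL_++\tilde\cL_+)/2$, so it is positive on odd sequences. By Sturm's theorem a second eigenvector would be odd. Hence zero is the lowest eigenvalue, and $v-\tilde v$ has one sign. This contradicts the identity $\sum v\tilde v(v^2-\tilde v^2)=0$, which follows from the two equations.

\emph{Part (a).} Take real, even, normalised $u$ with $J(u)/J(v)\to1$, along a sequence of couplings converging in $[0,\infty]$. If $c\to\infty$, interpolate linearly in $X=\kappa n$. Using the limiting minimiser as a trial function shows that we have a minimising sequence for the limiting quotient. By concentration--compactness it is compact modulo shifts, and evenness keeps the shifts bounded.

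Up to sign, the limit is the soliton if the limiting $c$ is finite and positive. It is the unit mass at $n=0$ if $c\to0$, and $\sqrt2\sech X$ in $H^1(\mathbb R)$ if $c\to\infty$. This proves (a), apart from the decay.

Compactness also gives $v_n^2\le1/2$ for $h|n|\ge C$. Since $(H-\frac12)e^{-h|n|/2}\ge0$, the decay follows from the maximum principle.

\emph{Parts (b) and (c).} The eigenvalues $\mu_1=1<\mu_2<\mu_3<\dots$ of $Hf=\mu v^2f$ have eigenvectors of alternating parity, the first being $v$. We have shown that $\mu_2>3$, which gives the bound on $\cL_-$.

By (a), $\mu_3$ is continuous in $c$ and tends to infinity as $c\to0$. As $c\to\infty$ it tends to $6$, because the limiting problem $-f''+f=2\mu f\sech^2X$ has eigenvalues $k(k+1)/2$. So $\inf_c\mu_3>3$, which gives the bound on $\cL_+$.

Testing $\cL_+$ on the odd sequence supported at $\pm1$ shows that $1+2c-3v_1^2>0$. This quantity is continuous, with limits $1$ and $\infty$.

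It follows that $\cL_+$ is uniformly invertible on even sequences, from the norm $\|\cdot\|$ to its dual. The implicit function theorem gives smoothness in $c$. Also $\psi=-\cL_+^{-1}v$ is bounded, and its weak limits solve the limiting equations. So $\sigma=2\ip\psi v/\ip vv$ tends to the slopes of the limiting problems, for which $P\propto\omega$ and $P\propto\sqrt\omega$.

\emph{Part (d).} We use a convolution argument in the spirit of \cite{BL}. Let
\[
y(t)=\frac1{2\pi}\int_{-\pi}^\pi e^{t|p|/\kappa}\hat v(p)\,dp .
\]
The symbol of $H$ is at least $|p|/(C\kappa)$, and $|p|$ is subadditive on the circle. Hence $Hv=v^3$ gives $y'\le Cy^3$. Since $y(0)=v_0\le C$, this proves \eqref{fourier}.

The sequence $\sqrt2\sech(\kappa n)$ solves $Hv=v^3$ up to $O(\kappa^2e^{-\kappa|n|})$. By (a) and uniform invertibility, it lies within $C\kappa^2$ of $v$ (compare \cite{JW}). The kernel of $H^{-1}$ is $\tanh(\kappa/2)e^{-\kappa|n|}$. Applying it to $v^3$ gives $v_n\le Ce^{-\kappa|n|}$ and
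\[
b_0:=\lim_{n\to\infty}e^{\kappa n}v_n=\tanh(\kappa/2)\sum_me^{\kappa m}v_m^3=2\sqrt2+O(\kappa).
\]
The series \eqref{series} formally solves the equation when
\[
\Big(\frac{\sinh^2((2k+1)\kappa/2)}{\sinh^2(\kappa/2)}-1\Big)b_k=\sum_{i+j+l=k-1}b_ib_jb_l\qquad(k\ge1).
\]
The bracket is at least $4k(k+1)$, and the sum has $k(k+1)/2$ terms. By induction, $0<b_k\le b_0(b_0^2/8)^k\le Ce^{C\kappa k}$. So the series converges, and solves the equation, for $n\ge C$.

Its difference $w$ from $v$ satisfies $Hw=O(e^{-2\kappa n})w$ and $w=o(e^{-\kappa n})$. Variation of constants gives $w=0$ for large $n$. The recurrence then gives $w=0$ for all $n\ge C$. \qed

\section{Proofs of Lemmas \ref{lem2} and \ref{lem3}}\label{appB}

\begin{proof}[Proof of Lemma \ref{lem2}]
For $x\ge\kappa^2$ we have $C\kappa k-k^2x/2\le C^2/2$, which gives the bound on $\Theta$. Since $b_0>2$, there is an absolute $z_*\ge2$ with $\Theta\ge1$ on $[z_*,\infty)$.

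Work in the half-plane $\operatorname{Re}z>1/(2T)$, with Green function $G$. There $\Omega=\log(CT/|\Theta|)$ is positive and superharmonic, and $\Omega(z_*)\le\log(CT)$. Write $\Omega=\Omega_0+\sum_\zeta G(\cdot,\zeta)$, where $\Omega_0\ge0$ is harmonic and $\zeta$ runs over the zeros of $\Theta$. On the segment $\Sigma=[1/T,z_*]$,
\[
G(z_*,\zeta)=\log\frac{z_*+\zeta-1/T}{z_*-\zeta}\ge\frac1{z_*T}.
\]
This bounds the number of zeros on $\Sigma$ by $z_*T\,\Omega(z_*)$.

By \eqref{green}, the potential $\zeta\mapsto\int_\Sigma G(z,\zeta)\,dz/z$ is at most $\pi^2/2$ on $\Sigma$. By the maximum principle it is at most $CT\,G(z_*,\zeta)$ everywhere. Harnack's inequality gives $\Omega_0(z)\le2z_*\Omega_0(z_*)/z$ on $\Sigma$. Adding these estimates, we get $\int_\Sigma\Omega\,dz/z\le CT\,\Omega(z_*)$. Since $\log^-|\Theta|\le\Omega$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem3}]
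We adapt the classical rational interpolation of Markov functions; see \cite{BBL} and its references. By Zolotarev's theorem, with the bound in \cite{BT}, there are $z_1,\dots,z_m\in[a,b]$ such that $B(\alpha)=\prod_j(\alpha-z_j)/(\alpha+z_j)$ satisfies $B^2\le4\theta$ on $[a,b]$.

The Laplace transforms of exponential sums of order $m$ are the real rational functions of degree at most $m$ that vanish at infinity and have negative poles. By Plancherel's theorem, we must approximate $\int d\mu/(z+\alpha)$ by such functions in $L^2(i\mathbb R)$. In that space $1/(z+\alpha)$ has norm $\sqrt{\pi/\alpha}$.

For $Z(z)=\prod_{i=1}^k(z-\zeta_i)/(z+\zeta_i)$ with $\zeta_i>0$, we have $Z(-\alpha)Z(\alpha)=1$. Hence
\begin{equation}\label{blaschke}
\int\frac{d\mu(\alpha)}{z+\alpha}-Z(z)\int\frac{Z(\alpha)\,d\mu(\alpha)}{z+\alpha}
\end{equation}
is rational, vanishes at infinity and has denominator $\prod(z+\zeta_i)$. Since $|Z|=1$ on $i\mathbb R$, the choice $Z=B$ proves (i).

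For (ii), take the $\zeta_i$ at the sign changes. Then \eqref{blaschke} reduces the problem to $\mu\ge0$, at the cost of $k$ poles. Let $p(\alpha)=\prod(\alpha+z_j)$, and let $q$ be the orthogonal polynomial of degree $m$ for $d\mu/p^2$. Its zeros lie in $(a,b)$. Put $\phi=q/p$. By orthogonality, the expression
\[
w(z)=\frac1{\phi(-z)\chi(-z)}\int\frac{\phi(\alpha)\chi(\alpha)}{z+\alpha}\,d\mu(\alpha)
\]
is the same for every $\chi\ne0$ such that $p\chi$ is a polynomial of degree at most $m$.

The choice $\chi=1$ shows that $\int d\mu/(z+\alpha)-w(z)$ is rational, with denominator $q(-z)$, and vanishes at infinity. Now let $z\in i\mathbb R$. The values of $1/(z+\alpha)$ lie in one quadrant, so the choice $\chi=\phi$ gives
\[
|\phi(-z)|^{-2}\int\frac{\phi^2\,d\mu}{|z+\alpha|}\le\sqrt2\,|w(z)| .
\]
The choice $\chi=B$ and the Cauchy--Schwarz inequality then give
\[
|w(z)|\le\sqrt2\int\frac{B^2\,d\mu}{|z+\alpha|}\le4\sqrt2\,\theta\int\frac{d\mu}{|z+\alpha|}.
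\]
This proves (ii).
\end{proof}

\end{document}
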